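\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\As}{\mathscr A}
\newcommand{\Bs}{\mathscr B}
\newcommand{\Fs}{\mathscr F}
\newcommand{\Ss}{\mathscr S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Tc}{\mathcal T}
\newcommand{\mf}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Equivalent Norms and Universal Extension]{Equivalent Norms and Universal Extension Operators on Non-Tangentially Accessible Domains}
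\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35 (primary), 42B25 and 42B35 (secondary)}

\begin{document}

\begin{abstract}
Shi and Yao proved that $\|f\|_{\As_{pq}^s(\Omega)}\approx\sum_{|\alpha|\le m}\|\partial^\alpha f\|_{\As_{pq}^{s-m}(\Omega)}$ for Besov and Triebel-Lizorkin spaces on Lipschitz domains, and asked about locally uniform domains. We prove this equivalence, for all indices, on every non-tangentially accessible domain. No other open set with exterior corkscrews has this property, and without exterior corkscrews it can fail on a uniform domain. We also show that an open set has a universal extension operator if and only if it satisfies the two-sided corkscrew condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our main result concerns open sets $\emptyset\ne\Omega\subsetneq\R^n$. We write (I), (E) and (H) for the interior corkscrew, exterior corkscrew and Harnack chain conditions (Definition~\ref{def:geo}). A set satisfying all three is \emph{non-tangentially accessible} (NTA). The symbol $\As^s$ stands for $\Bs^s_{pq}$ or $\Fs^s_{pq}$ with $0<p,q\le\infty$, or for one of their Morrey-type variants (Section~\ref{sec:prelim}). Spaces on $\Omega$ are defined by restriction.

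\begin{thm}[Equivalent norms in NTA domains]\label{thm:norms}
Let $\Omega$ satisfy {\rm(E)}. The following are equivalent.
\begin{enumerate}[(a)]
\item $\Omega$ is NTA.
\item For every scale $\As$, every $s\in\R$ and every integer $m\ge1$ there is a $C>0$ such that
\begin{equation}\label{eq:main}
C^{-1}\|f\|_{\As^s(\Omega)}\le\sum_{|\alpha|\le m}\|\partial^\alpha f\|_{\As^{s-m}(\Omega)}\le C\|f\|_{\As^s(\Omega)},\qquad f\in\Ss'(\Omega).
\end{equation}
\item \eqref{eq:main} holds for bounded $f$ when $m=1$, $\As^s=\Bs^s_{\infty\infty}$ and $s\in\{-1,0\}$.
\end{enumerate}
\end{thm}

For Lipschitz domains, (b) is the main theorem of Shi and Yao \cite[Theorem~1.1]{SY}. Yao \cite[Theorem~2]{Yao} added $\Fs^s_{\infty q}$ and the Morrey-type spaces, again on Lipschitz domains. Theorem~\ref{thm:norms} contains both results. It also covers the von Koch snowflake and all bounded quasidisks, whose boundaries need not be rectifiable.

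The proofs in \cite{SY,Yao} rest on Rychkov's extension operator \cite{Ry}, which is built from convolutions supported in a fixed cone. A general NTA domain has no such cone. We construct another operator, and find exactly when an operator with Rychkov's mapping properties exists. Put $d(x)=\dist(x,\partial\Omega)$ and $H^t=\Bs^t_{22}$.

\begin{thm}[Universal extension]\label{thm:ext}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\Omega$ satisfies {\rm(I)} and {\rm(E)}.
\item There is a linear map $\Ec:\Ss'(\Omega)\to\Ss'(\R^n)$ with $(\Ec f)|_\Omega=f$ that is bounded $\As^s(\Omega)\to\As^s(\R^n)$ for every scale $\As$ and every $s\in\R$.
\item For some $t>n/2$ there is a bounded linear extension operator $H^{-t}(\Omega)\to H^{-t}(\R^n)$ that is also bounded $H^t(\Omega)\to H^t(\R^n)$.
\end{enumerate}
In {\rm(b)} one can arrange that $\Ec f$ is smooth on $\overline\Omega^c$ and that, for $0<p\le\infty$, $m=0,1,2,\dots$ and $s<m$,
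\begin{equation}\label{eq:smooth}
\sum_{|\alpha|\le m}\|d^{\,m-s}\partial^\alpha\Ec f\|_{L^p(\overline\Omega^c)}\lesssim\|f\|_{\Fs^s_{p\infty}(\Omega)}.
\end{equation}
\end{thm}

Estimate \eqref{eq:smooth} extends \cite[Theorem~1.2]{SY}. Taken together, the two theorems say that \emph{the conclusions of Rychkov's theorem and of the Shi--Yao theorem both hold on an open set if and only if it is NTA}.

Conditions (I) and (H) alone describe locally uniform domains. Shi and Yao asked whether their results extend to this class \cite[Sections~2.1 and 7]{SY}. The answer depends on $s$.

\begin{thm}[Locally uniform domains]\label{thm:unif}\
\begin{enumerate}[(i)]
\item Let $\Omega$ satisfy {\rm(I)} and {\rm(H)}. Then \eqref{eq:main} holds for $\Bs^s_{pq}$ if $s>n(\frac1p-1)_+$, and for $\Fs^s_{pq}$ if $p<\infty$ and $s>n(\frac1{\min(p,q)}-1)_+$.
\item Let $n\ge2$ and $-n/2<s<0$. There is a bounded domain satisfying {\rm(I)} and {\rm(H)} on which \eqref{eq:main} fails for $\As^s=H^s$ and $m=1$, even for $f\in C_c^\infty(\Omega)$.
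\end{enumerate}
\end{thm}

Thus (E) cannot be removed from Theorem~\ref{thm:norms}, and for $H^s$ the threshold $0$ in (i) cannot be lowered.

\subsection{The general result on kernel sequences}

In place of double convolutions we use kernels whose moments are very small, though not zero. Write $\br{x}_j=1+2^j|x|$ and $\omega_j(x)=1+2^jd(x)$.

\begin{defn}
A sequence $K=(K_j)_{j\ge0}$ of smooth functions on $\R^n\times\R^n$ is \emph{regular} if
\begin{equation}\label{eq:reg}
|\partial_x^\alpha\partial_y^\beta K_j(x,y)|\le C_{\alpha,\beta,M}\,2^{j(n+|\alpha|+|\beta|)}\br{x-y}_j^{-M}\qquad\text{for all }\alpha,\beta,M.
\end{equation}
It is a \emph{boundary sequence} if \eqref{eq:reg} holds with an extra factor $\omega_j(x)^{-M}$ on the right. Since $\omega_j(x)\le\omega_j(y)\br{x-y}_j$, one may equally use $\omega_j(y)^{-M}$. A regular sequence has \emph{right cancellation} if
\[
\sup_x\Big|\int K_j(x,y)\,(2^j(y-x))^\alpha\,dy\Big|\le C_{\alpha,M}2^{-jM}\qquad\text{for all }\alpha,M.
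\]
It has \emph{left cancellation} if $(K_j(y,x))_j$ has right cancellation. For $g\in\Ss'(\R^n)$ we set $K_jg(x)=\br{g,K_j(x,\cdot)}$.
\end{defn}

\begin{thm}\label{thm:kernel}
Let $\Omega$ satisfy {\rm(I)} with constant $\kappa$, and put $\Omega_j=\{y:\dist(y,\Omega^c)\ge\kappa2^{-j}/4\}$. There is a regular sequence $K$ with right cancellation such that:
\begin{enumerate}[(i)]
\item $K_j(x,y)=0$ whenever $y\notin\Omega_j$;
\item for every $g\in\Ss'(\R^n)$, the series $\sum_jK_jg$ converges to $g$ in $\mathscr D'(\Omega)$.
\end{enumerate}
If $\Omega$ also satisfies {\rm(E)}, then $K$ can be chosen to have left cancellation as well.
\end{thm}

The extension operator is $\Ec=\sum_jK_j$. To get Theorem~\ref{thm:norms} we estimate $K_jf$ by high-order derivatives of $f$, using Taylor's formula along curves in $\Omega$. Condition (H) enters only at this step.

\subsection{An application to Korn-type inequalities}

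\begin{cor}\label{cor:korn}
Let $\Omega$ be NTA. Let $\mathbb A$ be a homogeneous constant-coefficient system of order $m$ whose symbol is injective at every $\xi\in\mathbb C^n\setminus\{0\}$. Then for all $s,t\in\R$ and all vector-valued $f\in\Ss'(\Omega)$,
\[
\|f\|_{\As^s(\Omega)}\lesssim\|f\|_{\As^t(\Omega)}+\|\mathbb Af\|_{\As^{s-m}(\Omega)}.
\]
\end{cor}

Examples are the symmetric gradient and the pure derivatives $(\partial_1^m,\dots,\partial_n^m)$.

\subsection{Terminology and organization}

We write $\N=\{0,1,2,\dots\}$. Balls $B(x,r)$ are open, the pairing $\br{g,u}$ is bilinear, and $\Ss'(\Omega)=\{g|_\Omega:g\in\Ss'(\R^n)\}$. Implicit constants may depend on $\Omega$ and on fixed indices and orders. They never depend on the levels $j,k,l$, on points, or on the function being estimated.

The \emph{quasihyperbolic distance} $k_\Omega(x,y)$ is the infimum of $\int_\gamma d(z)^{-1}|dz|$ over curves $\gamma\subset\Omega$ joining $x$ to $y$. It is infinite between different components. Note that $|\log d(x)-\log d(y)|\le k_\Omega(x,y)$.

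\begin{defn}\label{def:geo}
A set $Y\subset\R^n$ is a \emph{corkscrew set} if there is a $\kappa\in(0,1)$ such that, for all $z\in Y$ and $0<r\le1$, the set $Y\cap B(z,r)$ contains a ball of radius $\kappa r$. Our conditions are:
\begin{itemize}
\item[(I)] $\Omega$ is a corkscrew set.
\item[(E)] $\Omega^c$ is a corkscrew set.
\item[(H)] For every $T\ge1$ there are $C_T,r_T>0$ such that $k_\Omega(x,y)\le C_T$ whenever $x,y\in\Omega$ and $|x-y|\le\min(r_T,Td(x),Td(y))$.
\end{itemize}
\end{defn}

For bounded connected sets these three conditions define the NTA domains of Jerison and Kenig \cite{JK}. We assume neither boundedness nor connectedness.

Section~\ref{sec:hist} discusses earlier work. Section~\ref{sec:bdd} contains the estimates on $\R^n$. In Section~\ref{sec:constr} we prove Theorem~\ref{thm:kernel} and construct $\Ec$. Section~\ref{sec:norms} proves the norm equivalences and Corollary~\ref{cor:korn}. Section~\ref{sec:nec} proves the converse implications and gives the counterexample.

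\section{Historical Remarks}\label{sec:hist}

\subsection{Extension operators on rough domains}

On Lipschitz domains, Stein \cite{St} found one operator for all Sobolev spaces of non-negative integer order, and Rychkov \cite{Ry} found one for all Besov and Triebel-Lizorkin spaces. Licht \cite{Li} has recently constructed universal extensions of differential forms, also on Lipschitz domains.

Jones \cite{Jo2} proved the Sobolev extension theorem on locally uniform domains. Rogers \cite{Ro} made the operator independent of the order, by means of rapidly decaying kernels that reproduce polynomials and are supported in twisting cones. Our Lemma~\ref{lem:repr} is a version of his kernel, with a short direct proof. For fractional positive smoothness on such domains see \cite{Se,DS,Pr}.

Triebel \cite[Chapters~3 and 4]{TrW} constructed wavelet extension operators on thick domains, each serving a bounded range of $s$. The idea of restoring moment conditions by corrections placed outside $\Omega$ comes from that theory. The new point in Theorem~\ref{thm:ext} is that one operator serves all indices, under a condition that is also necessary. An analogous characterization for Whitney jets is due to Frerick, Jord\'a and Wengenroth \cite{FJW}.

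\subsection{Equivalent norms}

For smooth domains \eqref{eq:main} is in \cite[Section~3.3.5]{TrI}. The Lipschitz case was stated in \cite[Proposition~4.21]{TrW} and proved in \cite{SY}, through identities $\partial^\alpha\Ec=\sum_\beta\Ec^{\alpha,\beta}\partial^\beta$. The Poincar\'e operators of Costabel and McIntosh \cite{CM} give closely related estimates on Lipschitz domains.

Some particular cases were known on rougher sets. For integer Sobolev spaces and $s\ge m$, \eqref{eq:main} follows from \cite{Jo2}. For $\As^s=L^p$, $1<p<\infty$ and $m=1$ it is Ne\v cas' inequality, which holds on John domains by \cite{ADM}. Part of Theorem~\ref{thm:unif}(i) overlaps with these results and with the intrinsic norms of \cite{Se,DS,Pr}; we include it to locate the threshold in (ii). Our use of $k_\Omega$ as a test function in Section~\ref{sec:nec} follows Jones' work on BMO \cite{Jo1}.

\section{Boundedness on Besov and Triebel-Lizorkin Spaces}\label{sec:bdd}

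\subsection{Preliminaries}\label{sec:prelim}

Fix a real radial $\varphi\in\Ss(\R^n)$ with $\widehat\varphi=1$ on $\{|\xi|\le1\}$ and $\widehat\varphi=0$ on $\{|\xi|\ge2\}$. For $j\in\N$ put
\[
\varphi_j=2^{jn}\varphi(2^j\cdot),\qquad\lambda_j=\varphi_j-\varphi_{j-1},\qquad\mu_j=\lambda_{j-1}+\lambda_j+\lambda_{j+1},
\]
where $\varphi_{-1}=\lambda_{-1}=0$. Then $\mu_j*\lambda_j=\lambda_j$, and all moments of $\lambda_j$ and $\mu_j$ vanish for $j\ge2$.

Let $0<p,q\le\infty$ and $\tau\ge0$. For a sequence of functions $(h_j)_{j\ge0}$, let $\|(h_j)\|_X$ be one of
\[
\sup_Q\frac{\|(h_j)_{j\ge j_Q}\|_{\ell^q(L^p(Q))}}{|Q|^\tau},\qquad
\sup_Q\frac{\|(h_j)_{j\ge j_Q}\|_{L^p(Q;\ell^q)}}{|Q|^\tau}\quad(p<\infty),\qquad
\Big\|\Big(\sup_Q\frac{\|h_j\|_{L^p(Q)}}{|Q|^\tau}\Big)_j\Big\|_{\ell^q}.
\]
Here $Q$ runs over dyadic cubes, and $j_Q=\max(J,0)$ if $Q$ has side $2^{-J}$. The corresponding \emph{scale} is given by $\|g\|_{\As^s}=\|(2^{js}\lambda_j*g)\|_X$. The norm $\|f\|_{\As^s(\Omega)}\in[0,\infty]$ is the infimum of $\|g\|_{\As^s}$ over extensions $g$ of $f$. These are the spaces $\Bs^{s\tau}_{pq}$, $\Fs^{s\tau}_{pq}$ and $\mathscr N^{s\tau}_{pq}$ of \cite{Yao}. The choice $\tau=0$ gives $\Bs^s_{pq}$ and $\Fs^s_{pq}$, and one has $\Fs^s_{\infty q}=\Bs^{s,1/q}_{qq}$.

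We use two known facts; see \cite{Pe} and, in this generality, \cite[Section~3]{Yao}. Let $\Pc_j^ag(x)=\sup_y|\lambda_j*g(y)|\br{x-y}_j^{-a}$. Then
\begin{align}
\|(2^{js}\Pc_j^ag)\|_X&\lesssim\|g\|_{\As^s}&&\text{if }a>\max\big(\tfrac{2n}{\min(p,q)},|s|+n\tau\big),\label{eq:peetre}\\
\Big\|\Big(\sum_j2^{-\delta|j-k|}|h_j|\Big)_k\Big\|_X&\lesssim\|(h_j)\|_X&&\text{if }\delta>n\tau.\label{eq:young}
\end{align}
Since $|\lambda_j*\partial^\alpha g|=|\partial^\alpha\mu_j*\lambda_j*g|\lesssim2^{j|\alpha|}\Pc_j^ag$, we also have
\begin{equation}\label{eq:der}
\|\partial^\alpha f\|_{\As^{s'}(\Omega)}\lesssim\|f\|_{\As^s(\Omega)},\qquad s'\le s-|\alpha|.
\end{equation}
This gives the right-hand inequality in \eqref{eq:main} on every open set.

\begin{defn}
For $j,M,N\in\N$ and $x\in\R^n$, let $\Tc^{M,N}_{j,x}$ be the set of $u\in\Ss(\R^n)$ such that
\[
|\partial^\beta u(y)|\le2^{j(n+|\beta|)}\br{y-x}_j^{-M}\quad(|\beta|\le M),\qquad
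\Big|\int u(y)(2^j(y-x))^\alpha dy\Big|\le2^{-jN}\quad(|\alpha|<N).
\]
We call these integrals the \emph{moments} of $u$ about $x$. Put $\Gc_j^{M,N}g(x)=\sup\{|\br{g,u}|:u\in\Tc^{M,N}_{j,x}\}$. This function of $x$ is lower semicontinuous.
\end{defn}

By the binomial formula, moving the center from $x$ to $x'$ multiplies a bound for the moments of order at most $N$ by $C\br{x-x'}_j^N$. We will also often replace two upper bounds by their geometric mean.

\begin{lemma}\label{lem:heid}
Let $N,L,b\in\N$ and $\eta\in\{\lambda,\mu\}$. If $M$ is large enough, then every $u\in\Tc^{M,N}_{j,x}$ satisfies
\[
|\eta_l*u(y)|\lesssim\begin{cases}2^{-N(j-l)}\,2^{ln}\br{y-x}_l^{-b},&l\le j,\\ 2^{-L(l-j)}\,2^{jn}\br{y-x}_j^{-b},&l>j.\end{cases}
\]
For $l=0$ the same holds with $\eta_0$ replaced by any fixed Schwartz function.
\end{lemma}

\begin{proof}
If $l\le j$, expand $z\mapsto\eta_l(y-z)$ about $x$ through order $N-1$. After integration against $u$, each Taylor term is $O(2^{-jN}2^{ln}\br{y-x}_l^{-b})$. The remainder is $O(2^{-N(j-l)}2^{ln}\br{y-x}_l^{-b}\br{z-x}_j^{N+b})$, which can be integrated against $|u(z)|$ when $M>N+b+n$.

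If $l>j$ and $l\ge2$, expand $z\mapsto u(y-z)$ about $0$ through order $L-1$. The Taylor polynomial is annihilated by $\eta_l$. The remainder is $O(2^{-L(l-j)}2^{jn}\br{y-x}_j^{-b}\br{z}_l^{L+b})$, which we integrate against $|\eta_l(z)|$. The case $l=1$, $j=0$ needs no expansion.
\end{proof}

\begin{lemma}\label{lem:grand}
Let $N\in\N$ and $N>s+n\tau$. If $M$ is large enough, then $\|(2^{js}\Gc_j^{M,N}g)\|_X\lesssim\|g\|_{\As^s}$.
\end{lemma}

\begin{proof}
Take an integer $a$ as in \eqref{eq:peetre}, and let $b=a+n+1$ and $L>a+|s|+n\tau$. We have $\br{g,u}=\sum_l\int(\lambda_l*g)(\mu_l*u)$ and $|\lambda_l*g(y)|\le\Pc_l^ag(x)\br{y-x}_l^a$. So Lemma~\ref{lem:heid} gives
\[
\Gc_j^{M,N}g\lesssim\sum_{l\le j}2^{-N(j-l)}\Pc_l^ag+\sum_{l>j}2^{-(L-a)(l-j)}\Pc_l^ag.
\]
Multiply by $2^{js}$ and apply \eqref{eq:young} and \eqref{eq:peetre}.
\end{proof}

\subsection{Estimates for regular sequences}

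\begin{lemma}\label{lem:calc}
Let $K$ and $K'$ be regular.
\begin{enumerate}[(i)]
\item The sequence $\int K_j(x,z)K'_j(z,y)\,dz$ is regular. It is a boundary sequence if $K$ or $K'$ is. It has left cancellation if $K$ does, and right cancellation if $K'$ does.
\item If $K$ has right cancellation, so does $(2^{-j|\alpha|}\partial_x^\alpha K_j)$. The same holds for left cancellation and $\partial_y^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\br{x-y}_j\le\br{x-z}_j\br{z-y}_j$ and a change of center in the moments.

For (ii), let $m_j^\gamma(x)$ be the moment of order $\gamma$ of $K_j(x,\cdot)$ about $x$. Then $\|\nabla^2m_j^\gamma\|_\infty\lesssim2^{2j}$. The inequality $\|\nabla m\|_\infty^2\lesssim\|m\|_\infty\|\nabla^2m\|_\infty$ shows that $\nabla m_j^\gamma=O(2^{-jM})$ for all $M$. The moment of order $\gamma$ of $2^{-j}\partial_{x_i}K_j(x,\cdot)$ is $2^{-j}\partial_im_j^\gamma+\gamma_im_j^{\gamma-e_i}$. Now iterate.
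\end{proof}

\begin{prop}\label{prop:almost}
Let $K$ be regular with left cancellation, and put $u_{k,j,x}(y)=\int\lambda_k(x-z)K_j(z,y)\,dz$. Then for all $L,M\in\N$,
\begin{equation}\label{eq:almost}
u_{k,j,x}\in C2^{-L|j-k|}\,\Tc^{M,N}_{j,x}
\end{equation}
holds with $N=0$, and $\sum_jK_jg$ converges in $\Ss'(\R^n)$ for every $g\in\Ss'(\R^n)$. If $K$ also has right cancellation, then \eqref{eq:almost} holds for every $N$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:calc}(ii), $2^{-j|\beta|}\partial_y^\beta K_j(\cdot,y)\in C\Tc^{M',N'}_{j,y}$ for all $M',N'$. Apply Lemma~\ref{lem:heid} with $b=M$ and both decay exponents equal to $L+M$. As $\br{\cdot}_j\le2^{|j-k|}\br{\cdot}_k$, this gives \eqref{eq:almost} with $N=0$.

The same argument applies when $k=0$, $x=0$ and $\lambda_0$ is replaced by $\phi(-\cdot)$ for any $\phi\in\Ss$. It shows that $\sum_j\int\phi(z)K_j(z,\cdot)\,dz$ converges in $\Ss$. Hence $\sum_jK_jg$ converges in $\Ss'$.

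By the case $N=0$, the moments of $u_{k,j,x}$ of order less than $N$ are $O(2^{-(2L+N)|j-k|})$. With right cancellation they are also at most
\[
C2^{-2jN}\int|\lambda_k(z)|\br{z}_j^N\,dz\lesssim2^{-2jN}2^{N|j-k|}.
\]
The geometric mean of the two bounds completes the proof.
\end{proof}

\section{The Extension Operator: Proof of Theorem~\ref{thm:kernel}}\label{sec:constr}

\subsection{Moving kernels into a corkscrew set}\label{sec:move}

In this subsection $G$ is an open corkscrew set with constant $\kappa$ and $\partial\Omega\subset\overline G$. We may take $G=\Omega$ under (I), and $G=\overline\Omega^c$ under (E). Put $G_j=\{y:\dist(y,G^c)\ge\kappa2^{-j}/4\}$.

\begin{lemma}\label{lem:repr}
There are smooth functions $\ell_{j,z}$, for $j\in\N$ and $z\in\R^n$, that are supported in $G_j$, depend measurably on $z$, and satisfy for all $\alpha,M$
\begin{gather}
|\partial^\alpha\ell_{j,z}(y)|\lesssim2^{j(n+|\alpha|)}\omega_j(z)^M\br{y-z}_j^{-M},\label{eq:l1}\\
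\Big|\int\ell_{j,z}(y)(2^j(y-z))^\alpha dy-\delta_{\alpha0}\Big|\lesssim2^{-jM}\omega_j(z)^{|\alpha|+M}.\label{eq:l2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: prescribing moments on one ball.} Fix $\zeta\in C_c^\infty(B(0,\kappa/4))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,\kappa/8)$. There is a $C_0=C_0(n,\kappa)$ such that, for $|c|\le2$ and every polynomial $P=\sum P_\alpha y^\alpha$ of degree at most $i$,
\begin{equation}\label{eq:poly}
\sum_\alpha4^{|\alpha|}|P_\alpha|\le C_0^{i+1}\|P\|_{L^2(B(c,\kappa/8))}.
\end{equation}
To see this, expand $P$ in orthonormal tensor Legendre polynomials on a cube inscribed in the ball. At most $(i+1)^n$ of them occur, and their coefficients grow at most exponentially in the degree.

Given real numbers $a_\alpha$ with $|a_\alpha|\le b$ for $|\alpha|\le i$, there is a unique real $P$ of degree at most $i$ such that $v=\zeta(\cdot-c)P$ satisfies $\int vy^\alpha=a_\alpha$. Indeed, the Gram matrix is positive definite. Since $\int\zeta(\cdot-c)P^2=\sum P_\alpha a_\alpha$, \eqref{eq:poly} gives $\sum4^{|\alpha|}|P_\alpha|\le C_0^{2(i+1)}b$. Hence, for some $C_1=C_1(n,\kappa)\ge1$,
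\begin{equation}\label{eq:v}
\|v\|_1\le C_1^{i+1}b,\qquad\|\partial^\beta v\|_\infty\le C_\beta C_1^{i+1}b.
\end{equation}
Set $R=12C_1$.

\emph{Step 2: the iteration.} Let $\rho=2^{-j}\omega_j(z)$, so that $\rho>\dist(z,G)$. If $\rho>1$, take $\ell_{j,z}=0$. Otherwise let $J$ be the largest integer with $R^J\rho\le1$, and use coordinates with origin $z$ and unit length $\rho$. For $0\le i\le J$ the corkscrew condition provides a point $c_i$ with $|c_i|<2R^i$ and $\dist(c_i,G^c)>\kappa R^i/2$. For measurability, take the first such point in a fixed enumeration of the rational points of the original coordinates.

Let $w_{-1}=\delta_0$. Given the measure $w_{i-1}$, let $v_i(y)=R^{-in}v(y/R^i)$, where $v$ comes from Step 1 with $c=c_i/R^i$ and $a_\alpha=\int(y/R^i)^\alpha dw_{i-1}$. Put $w_i=w_{i-1}-v_i$. Then $w_i$ is supported in $B(0,3R^i)$ and annihilates polynomials of degree at most $i$.

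Set $b_0=1$ and $b_i=\int(|y|/R^i)^i\,d|w_{i-1}|$ for $i\ge1$. At stage $i$ the numbers $a_\alpha$ vanish for $|\alpha|<i$ and are bounded by $b_i$ for $|\alpha|=i$. So \eqref{eq:v} gives
\[
b_{i+1}\le R^{-i-1}\int(|y|/R^i)^{i+1}\big(d|w_{i-1}|+|v_i|\,dy\big)\le R^{-i-1}\big(3+(3C_1)^{i+1}\big)b_i\le2^{-i-1}b_i.
\]
Thus $b_i\le2^{-i(i+1)/2}$.

\emph{Step 3: conclusion.} Let $\ell=\sum_{i\le J}v_i$. By \eqref{eq:v} and the decay of $b_i$, every Schwartz seminorm of $\ell$ is bounded independently of $j$ and $z$. Also $\int\ell y^\alpha=\delta_{\alpha0}$ for $|\alpha|\le J$. If $|\alpha|>J$, then $\rho>R^{-|\alpha|}$. So in all cases $|\int\ell y^\alpha-\delta_{\alpha0}|\le C_{\alpha,M}\rho^M$. The support of $\ell$ is at distance at least $\kappa/4$ from $G^c$. In the original coordinates, $\ell_{j,z}(y)=\rho^{-n}\ell((y-z)/\rho)$ has the stated properties.
\end{proof}

For a boundary sequence $V$ define
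\[
V^G_j(x,y)=\int V_j(x,z)\ell_{j,z}(y)\,dz,\qquad{}^GV_j(x,y)=\int\ell_{j,z}(x)V_j(z,y)\,dz.
\]

\begin{prop}\label{prop:move}
Let $V$ be a boundary sequence.
\begin{enumerate}[(i)]
\item $V^G$ is a boundary sequence, and $V^G_j(x,y)=0$ for $y\notin G_j$.
\item $V-V^G$ has right cancellation.
\item If $V$ has left cancellation, so does $V^G$.
\end{enumerate}
The same statements hold for ${}^GV$ after exchanging $x$ with $y$ and left with right.
\end{prop}

\begin{proof}
The derivatives of $V_j(x,z)$ decay faster than any power of $\omega_j(x)$, $\omega_j(z)$ and $\br{x-z}_j$. This absorbs the powers of $\omega_j(z)$ in \eqref{eq:l1} and gives (i).

By \eqref{eq:l2} and the binomial formula,
\[
\Big|\int\ell_{j,z}(y)(2^j(y-x))^\alpha dy-(2^j(z-x))^\alpha\Big|\lesssim2^{-jM}\omega_j(z)^{|\alpha|+M}\br{x-z}_j^{|\alpha|}.
\]
Integrating against $|V_j(x,z)|\,dz$ gives (ii).

In (iii), the moments of $V_j(\cdot,z)$ about $z$ are both $O(2^{-2jM})$ and $O(\omega_j(z)^{-2M})$. Hence
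\[
\Big|\int V_j(x,z)(2^j(x-y))^\alpha dx\Big|\lesssim2^{-jM}\omega_j(z)^{-M}\br{y-z}_j^{|\alpha|}.
\]
Take $M>|\alpha|+n$ and integrate against $|\ell_{j,z}(y)|\,dz$, using \eqref{eq:l1}. The last assertion follows by transposition.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Choose smooth cutoffs $\chi_j^\pm$ with $|\partial^\alpha\chi_j^\pm|\lesssim2^{j|\alpha|}$ such that:
\begin{itemize}
\item $\chi_j^+=1$ where $\dist(\cdot,\Omega)\le2^{-j}$, and $\chi_j^+=0$ where $\dist(\cdot,\Omega)\ge2^{1-j}$;
\item $\chi_j^-=0$ where $\dist(\cdot,\Omega^c)\le2^{-j}$, and $\chi_j^-=1$ where $\dist(\cdot,\Omega^c)\ge2^{1-j}$.
\end{itemize}

\emph{Step 1: the variable $y$.} Put $U_j(x,y)=\chi_j^+(x)\varphi_j(x-y)(1-\chi_j^-(y))$. On its support, $x$ is within $2^{1-j}$ of $\overline\Omega$ and $y$ is within $2^{1-j}$ of $\Omega^c$. Hence $\omega_j(x)\lesssim\br{x-y}_j$ there, and $U$ is a boundary sequence. Define $S_{-1}=0$ and
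\[
S_j(x,y)=\chi_j^+(x)\varphi_j(x-y)-(U_j-U_j^\Omega)(x,y),\qquad D_j(x,y)=S_j(x,y)-\chi_j^+(x)S_{j-1}(x,y).
\]
Since $S_j=\chi_j^+(x)\varphi_j(x-y)\chi_j^-(y)+U_j^\Omega$, both $S_j$ and $D_j$ vanish for $y\notin\Omega_j$. Since $\chi_j^+\chi_{j-1}^+=\chi_j^+$, Proposition~\ref{prop:move} gives
\begin{equation}\label{eq:D}
D_j(x,y)=\chi_j^+(x)\lambda_j(x-y)+Z_j(x,y),
\end{equation}
where $Z$ is a boundary sequence with right cancellation. So $D$ is regular with right cancellation.

For $x\in\Omega$ we have $\sum_{j\le J}D_j(x,y)=S_J(x,y)$. Let $\phi\in C_c^\infty(\Omega)$. On $\supp\phi$ we have $\omega_J\gtrsim2^J$, so $\int\phi(x)(U_J-U_J^\Omega)(x,\cdot)\,dx\to0$ in $\Ss$. Therefore $\int\phi(x)S_J(x,\cdot)\,dx\to\phi$ in $\Ss$. This proves (i) and (ii) with $K=D$.

\emph{Step 2: the variable $x$.} Assume (E) and let $G=\overline\Omega^c$. Put
\[
D'_j(x,y)=\int\mu_j(x-z)D_j(z,y)\,dz,\qquad V=D-D'.
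\]
By Lemma~\ref{lem:calc}, $D'$ has left cancellation and $V$ has right cancellation.

We claim that $V$ is a boundary sequence. The term $Z$ in \eqref{eq:D} contributes a boundary sequence by Lemma~\ref{lem:calc}. Because $\mu_j*\lambda_j=\lambda_j$, the other term contributes
\[
\int\mu_j(x-z)\big(\chi_j^+(x)-\chi_j^+(z)\big)\lambda_j(z-y)\,dz.
\]
The middle factor vanishes on the open set $\{|x-z|+2^{1-j}<d(x)\}$. Off that set $\omega_j(x)\le3\br{x-z}_j$, and the claim follows.

Now define
\[
K=D-{}^GV=D'+(V-{}^GV).
\]
By Proposition~\ref{prop:move}, the first expression has right cancellation and the second has left cancellation. For $y\notin\Omega_j$ we have $V_j(\cdot,y)=0$, so (i) still holds. For $x\in\Omega$ we have ${}^GV_j(x,\cdot)=0$, so (ii) still holds.
\end{proof}

\subsection{Boundedness and smoothing}

A Schwartz function $u$ supported in $\Omega_j$ is a limit in $\Ss$ of functions in $C_c^\infty(\Omega)$. So $\br{f,u}$ is well defined for $f\in\Ss'(\Omega)$, and so is $K_jf$. Put
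\[
\Gc_{j,\Omega}^{M,N}f(x)=\sup\{|\br{f,u}|:u\in\Tc^{M,N}_{j,x},\ \supp u\subset\Omega_j\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:ext}, (a)$\Rightarrow$(b) and \eqref{eq:smooth}]
Let $\Ec f=\sum_jK_jf$, where $K$ is given by Theorem~\ref{thm:kernel} and has both cancellations. The series converges in $\Ss'(\R^n)$ by Proposition~\ref{prop:almost}, and $(\Ec f)|_\Omega=f$. The functions $u_{k,j,x}$ are supported in $\Omega_j$. Hence for all $L,M,N$,
\begin{equation}\label{eq:master}
|\lambda_k*\Ec f(x)|\lesssim\sum_j2^{-L|j-k|}\,\Gc_{j,\Omega}^{M,N}f(x).
\end{equation}
If $g$ extends $f$, then $\Gc_{j,\Omega}^{M,N}f\le\Gc_j^{M,N}g$. Take $L,N>|s|+n\tau$ and $M$ large. Then \eqref{eq:young} and Lemma~\ref{lem:grand} give $\|\Ec f\|_{\As^s}\lesssim\|g\|_{\As^s}$, which proves (b).

Let $x\notin\overline\Omega$. On the support of $K_j(x,\cdot)$ we have $\br{x-y}_j\ge\omega_j(x)$. By Lemma~\ref{lem:calc}(ii) and a geometric mean for the moments,
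\[
\partial_x^\alpha K_j(x,\cdot)\in C2^{j|\alpha|}\omega_j(x)^{-L}\,\Tc^{M,N}_{j,x}\qquad\text{for all }L,M,N.
\]
In particular $\sum_j\partial^\alpha K_jf$ converges locally uniformly on $\overline\Omega^c$, so $\Ec f$ is smooth there. For $|\alpha|\le m$ and $L>m-s>0$,
\[
d(x)^{m-s}|\partial^\alpha\Ec f(x)|\lesssim\sum_j\frac{(2^jd(x))^{m-s}}{(1+2^jd(x))^L}\,2^{js}\Gc_j^{M,N}g(x)\lesssim\sup_j2^{js}\Gc_j^{M,N}g(x).
\]
Lemma~\ref{lem:grand} with $X=L^p(\ell^\infty)$ gives \eqref{eq:smooth}.
\end{proof}

\section{The Equivalent Norms}\label{sec:norms}

Throughout this section $\Omega$ satisfies (I) and (H).

\subsection{A Poincar\'e estimate}

The following geometric fact is standard. We include a proof for our form of (H).

\begin{lemma}\label{lem:curve}
There are $A\ge1$ and $r_0>0$ such that any $x,y\in\Omega$ with $|x-y|\le r_0$ are joined by a curve in $\Omega$ of length at most $A|x-y|$ on which $d\ge\min(d(x),d(y))/A$.
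\end{lemma}

\begin{proof}
Let $T=4/\kappa$, and first suppose $|x-y|\le\min(r_T,Td(x),Td(y))$. If $d(x)\ge2|x-y|$, use the segment. Otherwise use a curve of quasihyperbolic length at most $C_T+1$. On this curve $d\approx d(x)$, so its length is $O(d(x))=O(|x-y|)$.

In general, let $r_0=\min(1,r_T)/6$ and $t=\min(d(x),d(y))$. We may assume $|x-y|>t$. Let $J$ be the least integer with $2^Jt\ge|x-y|$. Put $x_0=x$, and for $1\le i\le J$ choose $x_i\in\Omega\cap B(x,2^it)$ with $d(x_i)\ge\kappa2^it$. Choose $y_i$ in the same way. The first case applies to each consecutive pair in $x_0,\dots,x_J,y_J,\dots,y_0$. The resulting curves have $d\gtrsim t$ and total length $O(\sum_{i\le J}2^it)=O(|x-y|)$.
\end{proof}

\begin{prop}\label{prop:poinc}
Let $N\ge1$, $M_0\in\N$ and $M>2M_0+3N+n$. Let $f\in\Ss'(\Omega)$, and for $|\alpha|\le N$ let $g_\alpha\in\Ss'(\R^n)$ be any extension of $\partial^\alpha f$. Then
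\[
\Gc_{j,\Omega}^{M,2N}f(x)\lesssim2^{-jN}\sum_{|\alpha|\le N}\Gc_j^{M_0,0}g_\alpha(x),\qquad x\in\R^n,\ j\in\N.
\]
\end{prop}

\begin{proof}
Let $r=2^{-j}$, let $\Gamma$ be the sum on the right, and write $[y]=\br{y-x}_j$. Let $u\in\Tc^{M,2N}_{j,x}$ be nonzero and supported in $\Omega_j$. We must show $|\br{f,u}|\lesssim r^N\Gamma$.

\emph{Step 1: mollification.} Let $c=\kappa/(8A)$. Fix $\eta\in C_c^\infty(B(0,c))$ with $\int\eta(z)z^\alpha dz=\delta_{\alpha0}$ for $|\alpha|<N$. Put $\eta_r=r^{-n}\eta(\cdot/r)$ and $F=\eta_r*g_0$. By Taylor's formula,
\begin{gather*}
\int\eta(z)u(y+rz)\,dz=u(y)+r^N\sum_{|\alpha|=N}\partial^\alpha u_\alpha(y),\\
u_\alpha(y)=\frac N{\alpha!}\int\!\!\int_0^1(1-t)^{N-1}z^\alpha\eta(z)u(y+trz)\,dt\,dz.
\end{gather*}
Each $u_\alpha$ lies in $C\Tc^{M_0,0}_{j,x}$ and is supported at positive distance from $\Omega^c$. Pairing with $g_0$ gives
\[
\Big|\br{f,u}-\int Fu\Big|\le r^N\sum_{|\alpha|=N}|\br{g_\alpha,u_\alpha}|\lesssim r^N\Gamma.
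\]

\emph{Step 2: comparison with a polynomial.} On $O=\{y\in\Omega:d(y)>cr\}$ we have $\partial^\alpha F=\eta_r*g_\alpha$. Since $\eta_r(y-\cdot)\in C[y]^{M_0}\Tc^{M_0,0}_{j,x}$, it follows that
\begin{equation}\label{eq:F}
|\partial^\alpha F(y)|\lesssim[y]^{M_0}\Gamma,\qquad y\in O,\ |\alpha|\le N.
\end{equation}
Let $y_0$ be a point of $\supp u$ nearest to $x$, and let $P$ be the Taylor polynomial of $F$ at $y_0$ of degree $N-1$. For $y\in\supp u$ we have $[y_0]\le[y]$ and $|y-y_0|\le2|y-x|$. We claim that
\[
|F(y)-P(y)|\lesssim|y-x|^N[y]^{M_0}\Gamma\le r^N[y]^{M_0+N}\Gamma.
\]
If $|y-y_0|>r_0$, bound $F(y)$ and $P(y)$ separately by \eqref{eq:F}. Otherwise join $y_0$ to $y$ by the curve of Lemma~\ref{lem:curve}. It lies in $O$, has length $O(|y-x|)$, and its points $z$ satisfy $[z]\lesssim[y]$. Integrating $N$ times along it, starting from \eqref{eq:F} with $|\alpha|=N$, proves the claim. Consequently $|\int(F-P)u|\lesssim r^N\Gamma$.

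\emph{Step 3: the polynomial.} Write $P(y)=\sum_{|\alpha|<N}a_\alpha(2^j(y-x))^\alpha$. By \eqref{eq:F} and $r\le1$, we have $|a_\alpha|\lesssim[y_0]^{M_0+N}\Gamma$. The moments of $u$ of order less than $N$ are at most $r^{2N}$. They are also $O([y_0]^{-2(M_0+N)})$, because $[y]\ge[y_0]$ on $\supp u$. So they are $O(r^N[y_0]^{-M_0-N})$, and $|\int Pu|\lesssim r^N\Gamma$.
\end{proof}

\subsection{Proofs of the norm equivalences}

Fix $s$ and $m$, and choose an integer $N\ge m$ with $N>s+n\tau$. For $|\alpha|\le N$ write $\alpha=\beta+\gamma$ with $|\beta|\le m$ and $|\gamma|\le N-m$. Then \eqref{eq:der} gives
\[
\|\partial^\alpha f\|_{\As^{s-N}(\Omega)}\lesssim\mathfrak N:=\sum_{|\beta|\le m}\|\partial^\beta f\|_{\As^{s-m}(\Omega)}.
\]
We may assume $\mathfrak N<\infty$. Choose extensions $g_\alpha$ of $\partial^\alpha f$ with $\|g_\alpha\|_{\As^{s-N}}\lesssim\mathfrak N$. Since $s-N+n\tau<0$, Lemma~\ref{lem:grand} applies at smoothness $s-N$ with no moment condition. Together with Proposition~\ref{prop:poinc} it gives, for $M_0$ and then $M$ large,
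\begin{equation}\label{eq:h}
\Gc_{j,\Omega}^{M,2N}f\lesssim h_j:=2^{-jN}\sum_{|\alpha|\le N}\Gc_j^{M_0,0}g_\alpha,\qquad\|(2^{js}h_j)\|_X\lesssim\mathfrak N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:norms}, (a)$\Rightarrow$(b)]
By \eqref{eq:master}, \eqref{eq:h} and \eqref{eq:young},
\[
\|f\|_{\As^s(\Omega)}\le\|\Ec f\|_{\As^s}\lesssim\|(2^{js}h_j)\|_X\lesssim\mathfrak N.
\]
The reverse inequality is \eqref{eq:der}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}(i)]
In the stated range, atoms need no moment conditions \cite[Theorem~1.19]{TrIII}. Precisely, let $L>s$ be an integer. For dyadic cubes $Q$ of side $2^{-j}\le1$, let $a_Q$ be supported in $3Q$ with $|\partial^\alpha a_Q|\le2^{j|\alpha|}$ for $|\alpha|\le L$. Then $\sum c_Qa_Q$ converges in $\Ss'$ and
\[
\Big\|\sum_Qc_Qa_Q\Big\|_{\As^s}\lesssim\Big\|\Big(2^{js}\sum_{|Q|=2^{-jn}}|c_Q|\1_Q\Big)_j\Big\|_X,
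\]
provided the right side is finite.

Take $K$ from the first part of Theorem~\ref{thm:kernel}. For $z\in3Q$ and $x\in Q$, Lemma~\ref{lem:calc}(ii) shows that $2^{-j|\alpha|}\partial_z^\alpha K_j(z,\cdot)\in C\Tc^{M,2N}_{j,x}$. So \eqref{eq:h} gives $2^{-j|\alpha|}|\partial^\alpha K_jf(z)|\lesssim\inf_Qh_j$. A smooth partition of unity at scale $2^{-j}$ therefore writes $K_jf=\sum_Qc_Qa_Q$ with $|c_Q|\1_Q\lesssim h_j$. Hence $\sum_jK_jf$ is an extension of $f$ with norm $O(\mathfrak N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:korn}]
By the Nullstellensatz argument of Smith \cite{Sm}, there is an $N_0$ such that $\partial^\alpha=Q_\alpha\mathbb A$ for all $|\alpha|\ge N_0$, where $Q_\alpha$ is a constant-coefficient system of order $|\alpha|-m$. Apply \eqref{eq:main} with an order $N\ge N_0+|s-t|$. By \eqref{eq:der}, the terms with $|\alpha|<N_0$ are controlled by $\|f\|_{\As^t(\Omega)}$, and the others by $\|\mathbb Af\|_{\As^{s-m}(\Omega)}$.
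\end{proof}

\section{The Necessity of the Geometric Conditions}\label{sec:nec}

The implications (b)$\Rightarrow$(c) in Theorems~\ref{thm:norms} and \ref{thm:ext} are trivial. It remains to prove (c)$\Rightarrow$(a) in both theorems, and Theorem~\ref{thm:unif}(ii).

\subsection{Proof of Theorem~\ref{thm:ext}, (c)$\Rightarrow$(a)}

The operator $\Pi g=\Ec(g|_\Omega)$ is bounded on $H^{\pm t}(\R^n)$. By interpolation we may assume $t=n/2+\gamma$ with $0<\gamma<1$, so that $H^t\subset C^\gamma$. The transpose $\Pi'$ is also bounded on $H^{\pm t}$.

Let $u\in H^t$. Then $\Pi u=u$ on $\Omega$. For $z\notin\Omega$ we have $\delta_z\in H^{-t}$ and $\delta_z|_\Omega=0$, so $\Pi'u(z)=\br{\Pi\delta_z,u}=0$. Thus each of the pairs $(W,Y)=(\Pi',\Omega)$ and $(W,Y)=(\mathrm{id}-\Pi,\Omega^c)$ satisfies
\begin{equation}\label{eq:pair}
Wu=0\text{ on }Y^c,\qquad W'u=u\text{ on }Y,\qquad u\in H^t.
\end{equation}
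We show that \eqref{eq:pair} forces $Y$ to be a corkscrew set.

Fix $0\le\psi\in C_c^\infty(B(0,1/2))$ with $\psi(0)=1$. For $z\in Y$ and $r,\eps\in(0,1]$ put
\[
v=\psi\Big(\frac{\cdot-z}r\Big),\qquad u=\frac{1}{(\eps r)^n\int\psi}\,\psi\Big(\frac{\cdot-z}{\eps r}\Big).
\]
Then $W'v(z)=1$ and $\|W'v\|_{C^\gamma}\lesssim\|v\|_{H^t}\lesssim r^{-\gamma}$. So $|\int uW'v-1|\le C\eps^\gamma$. Fix $\eps$, independent of $z$ and $r$, so that this is at most $1/2$. Then $|\int vWu|\ge1/2$, and hence $|Wu(y)|\gtrsim r^{-n}$ at some $y\in B(z,r/2)$.

On the other hand, $\|Wu\|_{C^\gamma}\lesssim\|u\|_{H^t}\lesssim r^{-n-\gamma}$. Therefore $Wu$ has no zero in $B(y,\kappa r)$, for some $\kappa\le1/2$ independent of $z$ and $r$. By \eqref{eq:pair}, $B(y,\kappa r)\subset Y\cap B(z,r)$.\qed

\subsection{Proof of Theorem~\ref{thm:norms}, (c)$\Rightarrow$(a)}

\begin{lemma}\label{lem:hardy}
Let $\Omega$ satisfy {\rm(E)} and let $t>0$. If $h$ is measurable on $\Omega$ and $|h|\le\min(1,d)^{-t}$, then $\|h\|_{\Bs^{-t}_{\infty\infty}(\Omega)}\lesssim1$.
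\end{lemma}

\begin{proof}
Extend $h$ by zero. The part of $h$ on $\{d>1\}$ is bounded by $1$ and can be ignored. For $j\ge1$ let $h_j=h\1_{\{2^{-j}<d\le2^{1-j}\}}$, so that $\|h_j\|_\infty\le2^{jt}$.

Choose cutoffs $\zeta_j$ with $|\partial^\alpha\zeta_j|\lesssim2^{j|\alpha|}$ that equal $1$ on $\{d\le2^{1-j}\}$ and are supported in $\{d\le2^{2-j}\}$. Then $V_j(x,y)=\varphi_j(x-y)\zeta_j(y)$ is a boundary sequence. With $G=\overline\Omega^c$, put
\[
g_j=h_j-{}^GV_jh_j=(h_j-\varphi_j*h_j)+(V_j-{}^GV_j)h_j.
\]
Then $g_j=h_j$ on $\Omega$. Convolution with $\lambda_k$ annihilates the first summand when $k<j$. The sequence $V-{}^GV$ has left cancellation, so Proposition~\ref{prop:almost} applies to the second summand. We obtain
\[
\|\lambda_k*g_j\|_\infty\lesssim2^{jt}\min(1,2^{-(t+1)(j-k)}).
\]
Hence $\sum_jg_j$ converges in $\Bs^{-t-1/2}_{\infty\infty}(\R^n)$, and its sum $g$ satisfies $\|\lambda_k*g\|_\infty\lesssim2^{kt}$.
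\end{proof}

Now assume (E) and (c). By Lemma~\ref{lem:hardy}, every bounded locally Lipschitz function $f$ on $\Omega$ satisfies
\begin{equation}\label{eq:test}
\|f\|_{\Bs^s_{\infty\infty}(\Omega)}\lesssim\big\|d^{1-s}(|f|+|\nabla f|)\big\|_{L^\infty(\Omega)},\qquad s\in\{-1,0\}.
\end{equation}
Fix $0\le\eta\in C_c^\infty(B(0,1))$ with $\int\eta=1$, and write $\eta_{j,x}=2^{jn}\eta(2^j(\cdot-x))$.

\emph{Proof of} (I). Let $y\in\Omega$, $t=d(y)\le1$ and $\Lambda\ge1$. Suppose that $d\le2t$ on $\Omega\cap B(y,\Lambda t)$. Let $f$ be a cutoff supported in $B(y,\Lambda t)$, equal to $1$ on $B(y,t/2)$, with $|f|\le1$ and $|\nabla f|\lesssim(\Lambda t)^{-1}$. Choose $j$ with $t/4<2^{-j}\le t/2$, so that $\br{f,\eta_{j,y}}=1$. By Lemma~\ref{lem:grand} with $s=-1$ and $N=0$, and by \eqref{eq:test},
\[
t\lesssim\|f\|_{\Bs^{-1}_{\infty\infty}(\Omega)}\lesssim t^2+t/\Lambda.
\]
This is impossible if $\Lambda$ is large and $t$ is small. So there are $\Lambda$ and $t_0$ such that every $y\in\Omega$ with $d(y)\le t_0$ has a point $y'\in\Omega\cap B(y,\Lambda d(y))$ with $d(y')>2d(y)$.

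Let $\kappa=\min(t_0,(2\Lambda+1)^{-1})$. Given $z\in\Omega$ and $r\le1$, iterate $y\mapsto y'$ from $z$ until $d>\kappa r$. The total displacement is at most $2\Lambda\kappa r$. The ball of radius $\kappa r$ about the final point therefore lies in $\Omega\cap B(z,r)$.

\emph{Proof of} (H). Let $x,y\in\Omega$, $t=\min(d(x),d(y))$ and $|x-y|\le\min(r_T,Tt)$, where $r_T\le1/2$ is chosen below. If $|x-y|\le d(x)/2$, then $k_\Omega(x,y)\le1$. So assume $d(x)<2|x-y|\le2r_T$.

Let $f=(\Lambda-k_\Omega(x,\cdot))_+$. Then $|\nabla f|\le1/d$, and $d\le e^\Lambda d(x)$ wherever $f\ne0$. By \eqref{eq:test},
\[
\|f\|_{\Bs^0_{\infty\infty}(\Omega)}\lesssim1+\Lambda e^\Lambda r_T.
\]
Choose $j$ with $t/4<2^{-j}\le t/2$. The averages $\br{f,\eta_{j,x}}$ and $\br{f,\eta_{j,y}}$ differ from $f(x)$ and $f(y)$, respectively, by at most $1$. The function $\eta_{j,x}-\eta_{j,y}$ has integral zero and lies in $C(T)\Tc^{M,1}_{j,x}$. Lemma~\ref{lem:grand} with $s=0$ and $N=1$ gives
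\[
\min(\Lambda,k_\Omega(x,y))=f(x)-f(y)\le2+C'(1+\Lambda e^\Lambda r_T),
\]
where $C'$ depends on $T$ but not on $\Lambda$ or $r_T$. Take $\Lambda=2C'+3$ and $r_T=(\Lambda e^\Lambda)^{-1}$. The right side is then less than $\Lambda$, so $k_\Omega(x,y)<\Lambda$.\qed

\subsection{Proof of Theorem~\ref{thm:unif}(ii)}

Let $\sigma=-s$, $\nu=n-2\sigma\in(0,n)$ and $\theta=2^{-n/\nu}<1/2$. Let $\mathfrak C\subset[-1,1]$ be the Cantor set generated by the maps $t\mapsto\theta t\pm(1-\theta)$. Put
\[
\Sigma=\mathfrak C^n,\qquad\Omega=B(0,3\sqrt n)\setminus\Sigma.
\]

\emph{Step 1: the geometry.} Conditions (I) and (H) concern only small scales and hold near the outer sphere. Near $\Sigma$ we have $d(x)^2=\sum_i\dist(x_i,\mathfrak C)^2$. Every interval of length $t$ contains a point at distance $\gtrsim t$ from $\mathfrak C$. This gives (I).

For (H), let $|x-y|\le Tt$ with $t=\min(d(x),d(y))$. Choose an index $a$ with $\dist(x_a,\mathfrak C)\ge t/\sqrt n$, and an index $b\ne a$. Move $y_b$ by at most $t/2$ to obtain a point $y'$ with $\dist(y'_b,\mathfrak C)\gtrsim t$. Travel from $x$ to $y'$ by first changing all coordinates except the $a$-th, and then the $a$-th. Finally go from $y'$ to $y$. This path has length $O(Tt)$, and $d\gtrsim t$ on it.

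\emph{Step 2: the functions.} Generation $j$ of $\Sigma$ consists of $2^{nj}=\theta^{-j\nu}$ cubes $Q=\Theta_Q([-1,1]^n)$, where $\Theta_Q(x)=c_Q+\theta^jx$. For a signed measure $w$ on $[-1,1]^n$ put
\[
w^{(j)}=2^{-nj}\sum_Q(\Theta_Q)_*w,
\]
the sum being over generation $j$. Let $\mf$ be the self-similar probability measure on $\Sigma$. It satisfies $\mf^{(j)}=\mf$ and $\mf(B(x,r))\lesssim r^\nu$.

Choose $\phi\in C_c^\infty((2\theta-1,1-2\theta)^n)$, even in each variable, with $\int\phi=1$. Define $f_J=\sum_{j=1}^J\phi^{(j)}\in C_c^\infty(\Omega)$. We will show that
\begin{equation}\label{eq:counter}
\|f_J\|_{H^{-\sigma}(\Omega)}\gtrsim J,\qquad\sum_{|\alpha|\le1}\|\partial^\alpha f_J\|_{H^{-\sigma-1}(\Omega)}\lesssim\sqrt J.
\end{equation}
Letting $J\to\infty$ then disproves \eqref{eq:main}.

\emph{Step 3: the lower bound.} Let $\psi\in C_c^\infty((2\theta-2,2-2\theta)^n)$ equal $1$ near $[-1,1]^n$. Put $\psi_j=\sum_Q\psi\circ\Theta_Q^{-1}$, summed over generation $j$. The summands have disjoint supports. So $\|\psi_j\|_{H^k}\lesssim\theta^{j(\sigma-k)}$ for $k\in\N$, and $\|\psi_j\|_{H^\sigma}\lesssim1$ by interpolation. For large $j$, the function $\psi-\psi_j$ belongs to $C_c^\infty(\Omega)$ and equals $1$ on $\supp f_J$. Therefore
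\[
J=\int f_J\,(\psi-\psi_j)\lesssim\|f_J\|_{H^{-\sigma}(\Omega)}.
\]

\emph{Step 4: the upper bound.} Define
\[
w_0=\phi-\mf,\qquad w_i=\partial_i\phi+\frac{x_i\,\mf}{\int x_i^2\,d\mf}\quad(1\le i\le n).
\]
By symmetry, each of these measures annihilates affine functions. Since $\mf$ is carried by $\Sigma$, the sum $\sum_{j=1}^Jw_0^{(j)}$ extends $f_J$, and $\sum_{j=1}^J\theta^{-j}w_i^{(j)}$ extends $\partial_if_J$.

Let $w$ be any of $w_0,\dots,w_n$. The total variation $|w|^{(j)}$ has mass $O(1)$, and it gives mass $O(r^\nu)$ to every ball of radius $r$. For $r\le\theta^j$ this follows by scaling, and for $r>\theta^j$ by comparison with $\mf$ on each cube. Put $\Phi_k=2^{kn}\br{\cdot}_k^{-n-1}$. Then $\Phi_k*|w|^{(j)}$ has $L^1$ norm $O(1)$ and $L^\infty$ norm $O(2^{k(n-\nu)})$, and hence $L^2$ norm $O(2^{k\sigma})$. Taylor expansion of $\lambda_k$ on each cube gives
\[
|\lambda_k*w^{(j)}|\lesssim\min(1,2^k\theta^j)^2\,\Phi_k*|w|^{(j)}.
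\]
It follows that
\[
a_{jk}:=2^{-k(\sigma+1)}\theta^{-j}\|\lambda_k*w^{(j)}\|_2\lesssim\min\big(2^k\theta^j,(2^k\theta^j)^{-1}\big).
\]
The row sums and column sums of $(a_{jk})$ are bounded. The squared $H^{-\sigma-1}$ norm of each of the above extensions is therefore at most a constant times
\[
\sum_k\Big(\sum_{j=1}^Ja_{jk}\Big)^2\lesssim\sum_{j=1}^J\sum_ka_{jk}\lesssim J.
\]
This proves \eqref{eq:counter}.\qed

\section{Further Remarks and Open Questions}

\subsection*{The exponent in Theorem~\ref{thm:ext}(c)}
The restriction $t>n/2$ is sharp. Let $\Omega=\R^n\setminus\{0\}$. No nonzero element of $H^{-n/2}(\R^n)$ is supported at a point, so restriction to $\Omega$ is an isometry on $H^t$ for every $t\ge-n/2$. Its inverse is a common extension operator for $H^{\pm n/2}$, although (E) fails.

\subsection*{Sets without exterior corkscrews}
We do not characterize the sets on which \eqref{eq:main} holds for all indices when (E) is not assumed. By Theorem~\ref{thm:ext}, no universal extension operator is available in that case. The proof of Theorem~\ref{thm:unif}(ii) suggests that the answer involves both the dimension of the thin part of $\Omega^c$ and how close that part is to being flat.

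\end{document}
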